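# Hypersurfaces with constant principal curvatures in $\mathbb H^2\times\mathbb H^2$, $\mathbb S^2\times\mathbb S^2$ and all products of two-dimensional space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the hypersurfaces with constant principal curvatures in any non-flat product of two simply connected surfaces of constant curvature. No assumption is made on the product angle function, the number of principal curvatures, or completeness. All such hypersurfaces are open parts of homogeneous ones. With known results, the same conclusion follows in every simply connected four-dimensional symmetric space.

## 1. Introduction

Let $Q_a$ be the complete simply connected surface of constant curvature $a$. Let $M\subset Q_a\times Q_c$ be a hypersurface with unit normal $N=(N_1,N_2)$. Its *product angle function* is $C=|N_1|^2-|N_2|^2$.

### Previous results

* Urbano [U] classified the hypersurfaces of $\mathbb S^2\times\mathbb S^2$ with constant principal curvatures when $C$ is constant, and when at most two principal curvatures are distinct. For three distinct principal curvatures he obtained a classification assuming compactness, zero Gauss–Kronecker curvature and scalar curvature different from $1/2$.
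* Gao, Ma and Yao [GMY1, Theorem 1.1] classified the hypersurfaces of $\mathbb H^2\times\mathbb H^2$ with constant principal curvatures **and constant $C$**. They also treated at most two distinct constant principal curvatures, and three under additional conditions. They record the case of three distinct constant principal curvatures in $\mathbb S^2\times\mathbb S^2$ as open.
* Li, Tan and Yao [LTY] recently treated $\mathbb H^m\times\mathbb H^n$ with $m\ge3$, $n\geq 2$. Their classifications of hypersurfaces with constant principal curvatures again assume either constant $C$ or at most two distinct principal curvatures.
* Isoparametric hypersurfaces of $Q_a\times Q_c$, for $a,c\in\{0,\pm1\}$ not both zero, are classified in [U, GMY1, GMY2]. Outside space forms, however, constant principal curvatures do not in general imply that a hypersurface is isoparametric.

### New results

We remove the hypothesis on $C$ from [GMY1, Theorem 1.1], settle the problem in $\mathbb S^2\times\mathbb S^2$, and allow arbitrary curvatures of the factors.

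**Theorem.** *Let $(a,c)\in\mathbb R^2\setminus\{(0,0)\}$. A connected immersed hypersurface of $Q_a\times Q_c$ has constant principal curvatures if and only if it is congruent to an open part of one of the following.*

1. *$\Gamma\times Q_c$ or $Q_a\times\Gamma$, where $\Gamma$ is a complete curve of constant geodesic curvature.*
2. *For $a,c\le0$: the hypersurface $\{(x,y):k_1u_1(x)+k_2u_2(y)=0\}$, where $k_1k_2\ne0$, $k_1^2+k_2^2=1$, and $u_1,u_2$ are Busemann functions of the factors. (On a flat factor these are affine functions with unit gradient.)*
3. *For $ac>0$: the hypersurface $\{(x,y):\operatorname{dist}(x,y)=\ell\}$. Here both factors are identified by homotheties with $\mathbb S^2$ or with $\mathbb H^2$, where the distance is measured, and $0<\ell<\pi$ or $0<\ell<\infty$ respectively.*

*In particular, $C$ is constant and the hypersurface is an open part of a homogeneous, hence isoparametric, hypersurface.*

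In $\mathbb H^2\times\mathbb H^2$ these are exactly the examples of [GMY1, Theorem 1.1].

The listed hypersurfaces are homogeneous. This is clear in (1). In (3), use the diagonal action. In (2), the isometries of a factor that change $u_i$ by a constant act transitively on that factor, and the pairs preserving $k_1u_1+k_2u_2$ act transitively on its level sets. So only necessity needs proof.

**Corollary.** *In a simply connected four-dimensional Riemannian symmetric space, every connected hypersurface with constant principal curvatures is an open part of a homogeneous hypersurface.*

*Proof.* Up to scaling, the spaces not covered by the Theorem are $\mathbb R^4$, $\mathbb S^4$, $\mathbb H^4$, $\mathbb CP^2$, $\mathbb CH^2$, $\mathbb S^3\times\mathbb R$ and $\mathbb H^3\times\mathbb R$. The assertion is due to Segre and Cartan for the first three (see [CR]), to [T, W] for $\mathbb CP^2$, to [BD] for $\mathbb CH^2$, and to [CS, MSSV] for the last two. ∎

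### Method

For three distinct principal curvatures, the Codazzi equation leaves one unknown connection coefficient, and three of the Gauss equations become algebraic. A reduction of this kind is used in [MSSV]. We show that the data of a local solution lie in a *compact* algebraic set invariant under three polynomial vector fields. This lets us use Urbano's idea of studying the critical points of $C$ with no global assumption on $M$.

## 2. Structure equations

We work locally. Let $A$ be the shape operator, and let $\omega,\tilde\omega$ be the area forms of the two factors. Orient $M$ so that $N$ followed by a positive tangent frame is positive for $\omega\wedge\tilde\omega$. This defines a cross product on $TM$. Define tangent fields $p,q$ by
$$\omega(X,Y)=\langle p,X\times Y\rangle,\qquad \tilde\omega(X,Y)=\langle q,X\times Y\rangle .$$
Since $*\omega=\tilde\omega$, we have $\omega(N,X)=\langle q,X\rangle$ and $\tilde\omega(N,X)=\langle p,X\rangle$. Thus $q$ and $p$ are $N_1$ and $N_2$ rotated through a right angle in their factors. Hence
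$$\langle p,q\rangle=0,\qquad |p|^2+|q|^2=1,\qquad C=1-2f,\quad\text{where } f:=|p|^2 .$$
The area forms are parallel, so
$$\nabla_Yp=AY\times q,\qquad \nabla_Yq=AY\times p,\qquad Yf=-2\langle AY,p\times q\rangle. \tag{1}$$
The ambient curvature operator is $a\,\omega\otimes\omega+c\,\tilde\omega\otimes\tilde\omega$. Write the curvature of $M$ as $R(X,Y)=\rho(X,Y)\times(\cdot)$. The Codazzi and Gauss equations are
$$(\nabla_XA)Y-(\nabla_YA)X=a\langle p,X\times Y\rangle q+c\langle q,X\times Y\rangle p, \tag{2}$$
$$\rho(X,Y)=-AX\times AY-a\langle p,X\times Y\rangle p-c\langle q,X\times Y\rangle q. \tag{3}$$

Assume from now on that the principal curvatures $\lambda_1,\lambda_2,\lambda_3$ are constant. Take a positive orthonormal frame with $AX_i=\lambda_iX_i$, and identify vectors with their components. Write
$$\nabla_{X_m}X_l=W_m\times X_l,\qquad W_m=(W_{m1},W_{m2},W_{m3}),\qquad w_m=W_{mm}.$$
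A triple $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$. Put
$$d_k=\lambda_i-\lambda_j,\quad m_k=\lambda_k-\lambda_i-\lambda_j,\quad b_k=d_kw_k,\quad s=a+c,\quad r=a-c,$$
$$S_{lm}=ap_lq_m+cq_lp_m,\qquad T_{lm}=ap_lp_m+cq_lq_m,\qquad U_{lm}=cp_lp_m+aq_lq_m .$$
Note that $d_1+d_2+d_3=0$. The formulas in the rest of this section remain valid under cyclic permutation of the indices and under the *exchange* $(p,a)\leftrightarrow(q,c)$. The exchange fixes $S,T,U$.

Since $\langle(\nabla_{X_m}A)X_i,X_j\rangle=d_kW_{mk}$, equation (2) says
$$d_kW_{ik}=S_{ki},\qquad d_kW_{jk}=-S_{kj},\qquad b_i-b_j=S_{kk}. \tag{4}$$
Equation (1) says
$$\begin{aligned}
X_1p_1&=W_{13}p_2-W_{12}p_3,\\
X_1p_2&=-\lambda_1q_3+w_1p_3-W_{13}p_1,\\
X_1p_3&=\lambda_1q_2-w_1p_2+W_{12}p_1 .
\end{aligned}\tag{5}$$
Consequently
$$\begin{aligned}
X_1S_{32}&=\lambda_1(U_{22}-T_{33})-w_1(S_{22}-S_{33})+W_{12}S_{12}-W_{13}S_{31},\\
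X_2S_{31}&=\lambda_2(T_{33}-U_{11})-w_2(S_{33}-S_{11})-W_{21}S_{21}+W_{23}S_{32},\\
X_2S_{21}&=\lambda_2T_{23}-w_2S_{23}+W_{23}(S_{22}-S_{11})+W_{21}S_{31},\\
X_1S_{33}&=\lambda_1(T_{23}+U_{23})-w_1(S_{23}+S_{32})+W_{12}(S_{13}+S_{31}).
\end{aligned}\tag{6}$$

We have $[X_1,X_2]=-W_{13}X_1-W_{23}X_2+(w_1+w_2)X_3$. With derivatives taken componentwise, this gives
$$\rho(X_1,X_2)=X_1W_2-X_2W_1+W_1\times W_2+W_{13}W_1+W_{23}W_2-(w_1+w_2)W_3 .$$
The third and second components of (3) are therefore
$$X_1W_{23}-X_2W_{13}+W_{13}^2+W_{23}^2-W_{12}W_{21}+w_1w_2-(w_1+w_2)w_3=-\lambda_1\lambda_2-T_{33},$$
$$X_1w_2-X_2W_{12}+W_{13}(W_{12}+W_{21})+W_{23}(w_2-w_1)-(w_1+w_2)W_{32}=-T_{23}.$$
Multiply these by $d_3$ and $d_2$ respectively, and substitute (4) and (6). The first equation and its cyclic permutations become $F_k=0$, where
$$F_k:=2d_k(W_{ik}^2+W_{jk}^2)-2(d_iw_i^2+d_jw_j^2)+\lambda_jU_{ii}-\lambda_iU_{jj}+2d_kT_{kk}+d_k\lambda_i\lambda_j. \tag{7}$$
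The second becomes
$$X_1b_2=m_1T_{23}+(w_1+2w_2)S_{23}+(w_1+2w_3)S_{32}+W_{13}(S_{12}+S_{21}). \tag{8}$$
No division by the $d_k$ has been used so far.

## 3. Three distinct principal curvatures

In this section $d_1d_2d_3\neq0$.

### 3.1. A compact invariant set

Let
$$\mathcal P=\{(p,q,b_1,b_2,b_3)\in\mathbb R^9:\ \langle p,q\rangle=0,\ |p|^2+|q|^2=1,\ b_i-b_j=S_{kk}\}.$$
The map $(p+q,\,p-q,\,b_1)$ identifies $\mathcal P$ with $\mathbb S^2\times\mathbb S^2\times\mathbb R$. By (4), all $W_{lm}$, and hence all $F_k$, are polynomial functions on $\mathcal P$.

Formulas (5) and (8), with their cyclic and exchanged versions, define polynomial vector fields $D_1,D_2,D_3$ on $\mathcal P$. By construction, the differential of the natural map $M\to\mathcal P$ sends $X_i$ to $D_i$.

Let $Z\subset\mathcal P$ be the common zero set of all the functions $D_{i_1}\cdots D_{i_n}F_k$, $n\ge0$. It has three properties.

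* $Z$ contains the image of $M$.
* $Z$ is compact, because $F_1+F_2-F_3$ equals $-4b_3^2/d_3$ plus a polynomial in $(p,q)$.
* $Z$ is invariant under the flow of any combination of the $D_i$ with polynomial coefficients. Indeed, along a trajectory starting in $Z$, each defining function is analytic and has zero Taylor series. By compactness, these flows are complete on $Z$.

We will prove that $D_1,D_2,D_3$ vanish on $Z$.

Let $\Sigma_i=\{p_i=q_i=0\}\subset\mathcal P$. The involution $\iota:(p_1,q_1)\mapsto(-p_1,-q_1)$ has fixed set $\Sigma_1$. By inspection, it preserves the $F_k$ and $D_1$, and reverses $D_2$ and $D_3$. This gives:

**(∗)** $D_1$ is tangent to $\Sigma_1$. Along $\Sigma_1$, the fields $D_2,D_3$ annihilate every $\iota$-invariant function, and each is tangent to $\Sigma_1$ only where it vanishes.

### 3.2. The sets $\Sigma_i$

On $\Sigma_1$ write
$$p=\cos\varphi\,(0,\cos\theta,\sin\theta),\qquad q=\sin\varphi\,(0,-\sin\theta,\cos\theta).$$
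Put $\sigma=\sin\varphi\cos\varphi$, $\gamma=\cos2\varphi$, $\chi=\cos2\theta$, and
$$t=a\cos^2\varphi+c\sin^2\varphi,\qquad \tau=a\cos^2\varphi-c\sin^2\varphi .$$
Entries of $S,T,U$ with an index $1$ vanish, and
$$\begin{gathered}
S_{22}=-s\sigma\sin\theta\cos\theta,\qquad S_{23}=\tfrac12\sigma(s\chi+r),\qquad S_{32}=\tfrac12\sigma(s\chi-r),\\
T_{22}=\tfrac12(t+\tau\chi),\qquad T_{33}=\tfrac12(t-\tau\chi),\qquad T_{23}=\tau\sin\theta\cos\theta .
\end{gathered}\tag{9}$$
One obtains $U$ from $T$ by interchanging $a$ and $c$. Moreover $b_2=b_3=:b$ and $b_1=b-S_{22}$, and
$$\begin{aligned}
F_1&=\frac{2d_1b^2}{d_2d_3}+\lambda_3U_{22}-\lambda_2U_{33}+d_1\lambda_2\lambda_3,\\
F_2&=\frac{2S_{23}^2}{d_2}-\frac{2b^2}{d_3}-\frac{2b_1^2}{d_1}+\lambda_1U_{33}+2d_2T_{22}+d_2\lambda_1\lambda_3,\\
F_3&=\frac{2S_{32}^2}{d_3}-\frac{2b^2}{d_2}-\frac{2b_1^2}{d_1}-\lambda_1U_{22}+2d_3T_{33}+d_3\lambda_1\lambda_2 .
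\end{aligned}\tag{10}$$
By (5), along a trajectory of $D_1$ in $\Sigma_1$,
$$\varphi'=\lambda_1,\qquad \theta'=-b_1/d_1. \tag{11}$$

**Lemma 1.** *If $Z\cap\Sigma_i\ne\emptyset$, then $\lambda_i=0$, and $b_i=0$ on $Z\cap\Sigma_i$.*

*Proof.* Take $i=1$ and follow a trajectory of $D_1$ in $Z\cap\Sigma_1$. Solve $F_1=F_2=0$ for $b^2$ and $b_1^2$, and insert the result into the identity $(b_1^2-b^2-S_{22}^2)^2=4b^2S_{22}^2$. This gives
$$\big[(1-\gamma^2)G(\chi)+L_1\big]^2-(1-\gamma^2)(1-\chi^2)L_2=0. \tag{12}$$
Here $L_1,L_2$ are polynomials of degree at most one in each of $\gamma,\chi$, and
$$16\,G(\chi)=\frac{d_1}{d_2}(s\chi+r)^2-s^2(1-\chi^2).$$
The polynomial $G$ is nonzero, since $G(1)=G(-1)=0$ would give $r=s=0$. The coefficient of $\gamma^4$ in (12) is $G^2$, so (12) is a nontrivial polynomial relation.

*Step 1: $\lambda_1=0$.* Suppose $\lambda_1\ne0$. Regard $\zeta=e^{2\mathrm i\varphi}$, $\eta=e^{2\mathrm i\theta}$ and $b$ as analytic functions along the trajectory. The function $\zeta$ is nonconstant. By (12) and $F_1=0$, both $\eta$ and $b$ are algebraic over $\mathbb C(\zeta)$.

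Embed $\mathbb C(\zeta,\eta,b)$, over $\mathbb C(\zeta)$, in the field of Puiseux series in $\zeta^{-1}$. Let $\deg$ denote the leading exponent of $\zeta$, with $\deg0=-\infty$. Derivations extend uniquely to algebraic extensions, so differentiation along the trajectory becomes $2\mathrm i\lambda_1\zeta\,d/d\zeta$. This operator does not increase degrees. Therefore
$$b_1=-\frac{d_1}{2\mathrm i}\,\frac{\eta'}{\eta}\quad\text{has degree at most }0 .$$

Put $\delta=|\deg\eta|=\max(\deg\cos2\theta,\deg\sin2\theta)$. The entries of $T$ and $U$ have degree at most $1+\delta$. By (10), so do $b^2$, $S_{23}^2$ and $S_{32}^2$. Hence $S_{22}=b-b_1$ and $S_{23}+S_{32}$ have degree at most $(1+\delta)/2$. If $s\ne0$, then (9) shows that one of these two has degree $1+\delta$, a contradiction.

If $s=0$, then $a\neq0$, $b=b_1$ and $U=-T$, with $T_{22}=\frac a2(\gamma+\chi)$ and $T_{33}=\frac a2(\gamma-\chi)$. The equation $F_1=0$ shows that $d_1\gamma-(\lambda_2+\lambda_3)\chi$ has degree at most $0$. This forces $\deg\chi=1$. Now $S_{23}^2=a^2\sigma^2$ has degree $2$, while every other term of $F_2$ has degree at most $1$. This is again a contradiction.

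*Step 2: $b_1=0$.* Now $\varphi$ is constant along the trajectory. Suppose $b_1\not\equiv0$. Then $\chi$ is nonconstant, so the coefficient of $\chi^4$ in (12) vanishes. This coefficient is $[(1-\gamma^2)s^2d_3/(16d_2)]^2$, so $s\sigma=0$.

Thus $b=b_1$, and $S_{23},S_{32}$ are constant. By $F_2=F_3=0$, both $b^2+d_1d_3T_{22}$ and $b^2+d_1d_2T_{33}$ are constant. Subtracting shows that $\tau\chi$ is constant, so $\tau=0$. Since $2\tau=r+s\gamma$, this forces $s\neq0$, and hence $\sigma=0$. From $\sigma=\tau=0$ we get $S=T=0$. Then $F_2=0$ gives $b_1=b=0$, a contradiction. ∎

### 3.3. The normal is never tangent to a factor

**Lemma 2.** *Neither $p$ nor $q$ vanishes anywhere on $Z$.*

*Proof.* By the exchange symmetry it suffices to exclude a point $z\in Z$ with $q=0$. Put
$$\mu_k=\lambda_i\lambda_j,\qquad H=\sum\lambda_k,\qquad E=\sum\mu_k,\qquad K=\lambda_1\lambda_2\lambda_3,$$
$$x_i=p_i^2,\qquad n_i=am_i+s\lambda_i=a(d_k-d_j)+c\lambda_i .$$
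At $z$ we have $S=0$ and $b_1=b_2=b_3=:b$. Formulas (5), (6) and (8) give
$$D_1b_1=n_1p_2p_3,\qquad D_1b_2=D_1b_3=am_1p_2p_3, \tag{13}$$
and their cyclic permutations. By Lemma 1, $p_i\ne0$ whenever $\lambda_i\neq0$.

*Step 1: $b=0$ at every such point.* If some $p_i$ vanishes, this follows from Lemma 1. Suppose instead that $bp_1p_2p_3\ne0$. At $z$ we have $D_1x_1=0$ and $D_1x_2=-D_1x_3=2bp_2p_3/d_1$. Hence
$$0=\frac{D_1(F_2-F_3)}{4bp_2p_3}=a\Big(\frac{m_1(d_3-d_2)}{d_2d_3}-1\Big),\qquad
0=\frac{D_1F_1}{2bp_2p_3}=\frac{2am_1d_1}{d_2d_3}+\frac{c(\lambda_2+\lambda_3)}{d_1}.$$
If $a\ne0$, the first equation reads $9\lambda_1^2-7H\lambda_1+H^2+E=0$. By cyclic symmetry, the three distinct numbers $\lambda_i$ are then roots of one quadratic polynomial, which is impossible. If $a=0$, the second equation and its permutations give $\lambda_i=H$ for all $i$, which is also impossible.

*Step 2: a second-order identity.* Relabel cyclically so that $\lambda_3=0$ if $K=0$, and $\lambda_3$ lies between $\lambda_1$ and $\lambda_2$ if $K\ne0$. Then $\lambda_1\lambda_2\neq0$, so $p_1p_2\ne0$ at $z$.

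Put $y_i=ax_3-cx_i$ for $i=1,2$. By (5),
$$\begin{aligned}
\tfrac12D_1U_{11}&=W_{13}U_{12}-W_{12}U_{13},\\
\tfrac12D_1U_{22}&=-\lambda_1S_{32}+w_1U_{23}-W_{13}U_{12},\\
\tfrac12D_1T_{33}&=\lambda_1S_{32}-w_1T_{23}+W_{12}T_{13}.
\end{aligned}$$
Where $q=0$ we also have $D_1S_{31}=c\lambda_1p_1p_2$ and $D_1S_{32}=-\lambda_1y_2$. Thus, modulo terms of degree at least two in $(q,b_1,b_2,b_3)$,
$$\begin{aligned}
\tfrac12D_1F_3\equiv{}&\frac{c(3\lambda_1+\lambda_2)}{d_3}p_1p_2S_{31}
+\lambda_1\Big(3\lambda_1-2\lambda_2-\frac{2y_2}{d_3}\Big)S_{32}
+\frac{n_2+ad_2}{d_2}p_1p_3S_{21}\\
&-\Big(\frac{3n_1-ad_1}{d_1}b_1+\frac{2am_1}{d_2}b_2\Big)p_2p_3 .
\end{aligned}$$
At $z$,
$$D_2S_{31}=\lambda_2y_1,\qquad D_2S_{32}=-c\lambda_2p_1p_2,\qquad D_2S_{21}=a\lambda_2p_2p_3,$$
$$D_2b_1=am_2p_1p_3,\qquad D_2b_2=n_2p_1p_3 .$$
Dividing $D_2D_1F_3(z)=0$ by $2p_1p_2$ therefore gives
$$\begin{aligned}
0={}&\frac{c\lambda_2(3\lambda_1+\lambda_2)y_1+2c\lambda_1\lambda_2y_2}{d_3}-c\lambda_1\lambda_2(3\lambda_1-2\lambda_2)\\
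&+ax_3\Big(\frac{\lambda_2(n_2+ad_2)-2m_1n_2}{d_2}-\frac{(3n_1-ad_1)m_2}{d_1}\Big).
\end{aligned}$$
The equation $F_3(z)=0$ says $\lambda_1\lambda_2=(\lambda_2y_1-\lambda_1y_2)/d_3-ax_3$. Substitute this in the second term, and use $m_1=-d_2-\lambda_2$ and $m_2=d_1-\lambda_1$. After division by $3$ we obtain
$$\frac{c(\lambda_2^2y_1+\lambda_1^2y_2)}{d_3}+ax_3\Big(\frac{\lambda_1n_1}{d_1}+\frac{\lambda_2n_2}{d_2}-3ad_3\Big)=0 .$$
Multiplying by $-d_3$ and expanding gives
$$\begin{aligned}
0={}&c^2(\lambda_2^2x_1+\lambda_1^2x_2)+ac\,x_3\Big(\lambda_1^2\frac{d_2}{d_1}+\lambda_2^2\frac{d_1}{d_2}\Big)\\
&+a^2x_3\Big(3d_3^2+\frac{\lambda_1d_3(d_2-d_3)}{d_1}+\frac{\lambda_2d_3(d_3-d_1)}{d_2}\Big).
\end{aligned}\tag{14}$$
This is impossible if $a=0$. Hence $a\ne0$.

Identity (14) is also impossible if
$$ac>0,\qquad \lambda_1\lambda_2<0,\qquad \lambda_3\text{ lies between }\lambda_1\text{ and }\lambda_2. \tag{15}$$
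Indeed, in that case $\lambda_1,d_3$ have one sign and $\lambda_2,d_1,d_2$ have the other, so all three parentheses in (14) are positive. It remains to prove (15).

*Step 3: proof of (15).* Let $Y=\sum\mu_ip_iD_i$. By (5),
$$Yq=K\,p\times p-\Big(\sum\mu_ip_iW_i\Big)\times q .$$
So the flow of $Y$ preserves $Z\cap\{q=0\}$, where $b_3=0$ by Step 1. Using (13), we get
$$0=Yb_3=p_1p_2p_3\big[(7a+c)K-aHE\big]. \tag{16}$$

At $z$, the equations $F_k=0$ read
$$c(\lambda_jx_i-\lambda_ix_j)+2ad_kx_k+d_k\mu_k=0. \tag{17}$$
Multiplying by $\lambda_k$ and summing gives $\sum\lambda_kd_kx_k=0$. The nonzero vector $(\lambda_kd_k)_k$ is the cross product of $(1,1,1)$ and $(\mu_k)_k$. Hence the $\mu_k$ are not all equal, and $x_k=\alpha+\beta\mu_k$ for some $\alpha,\beta$. Now (17) becomes
$$(2a-c)\alpha-c\beta E+\big(1+(2a+c)\beta\big)\mu_k=0\qquad(k=1,2,3).$$
Thus $(2a+c)\beta=-1$ and $(2a-c)\alpha=c\beta E$. Together with $3\alpha+\beta E=\sum x_k=1$, this gives $2s\alpha=c$. So $s\ne0$, and
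$$\alpha=\frac{c}{2s},\qquad E=\frac{c^2-4a^2}{2s}. \tag{18}$$

Suppose $K=0$, so that $\lambda_3=0$. Then $x_1=x_2=c/(2s)>0$. Also $x_3=a/s$ is nonzero, hence positive. So $ac>0$. As $E=\lambda_1\lambda_2\neq0$, equation (16) gives $H=0$. Thus $\lambda_1=-\lambda_2$ and (15) holds.

Suppose $K\neq0$. Since $D_1q\ne0$ at $z$, the minimum of $f$ on $Z$ is less than $1$. At a minimum point, $D_if=-2\lambda_i(p\times q)_i$ vanishes for all $i$, so $p=0$ there. Apply the argument so far at that point, with $(p,a)$ and $(q,c)$ exchanged. It gives $E=(a^2-4c^2)/(2s)$. Comparing with (18) and using $s\ne0$, we get $a=c$.

Then (16) gives $(\sum\lambda_i)(\sum\lambda_i^{-1})=HE/K=8$. If all $\lambda_i$ had the same sign, this product would be at least $9$. So the extreme principal curvatures $\lambda_1,\lambda_2$ have opposite signs, and (15) holds. ∎

### 3.4. The remaining critical points

Suppose $\lambda_1=0$. By Lemma 1 and (11), $D_1$ vanishes on $Z\cap\Sigma_1$. Call a point of this set *of type I* if $\sin2\theta=0$, and *of type II* otherwise.

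**Lemma 3.** *(i) A point of type I has a neighbourhood in $Z$ contained in $\Sigma_1$.*

*(ii) The function $f$ has the same value at all points of type II.*

*Proof.* On $Z\cap\Sigma_1$ we have $0<f<1$, $b_1=0$ and $b=S_{22}$. Also $d_2=\lambda_3$ and $d_3=-\lambda_2$. Put $g=S_{23}/\lambda_3$ and $h=S_{32}/\lambda_2$. The equations $F_2=F_3=0$ become
$$g^2+\frac{b^2}{\lambda_2\lambda_3}+T_{22}=0,\qquad h^2+\frac{b^2}{\lambda_2\lambda_3}+T_{33}=0. \tag{19}$$
By (6) and (8), the equation $D_1b_1=D_1(b_2+S_{33})=0$ becomes
$$(\lambda_2+\lambda_3)T_{23}=2b(g-h). \tag{20}$$

(i) Let $z$ be of type I. After the exchange, if necessary, $p=(0,p_2,0)$ and $q=(0,0,q_3)$ at $z$, and all $b_i$ vanish there. Equations (19) and $F_1=0$ give
$$a\big(\lambda_3^2+a(1-f)\big)=0,\qquad c(\lambda_2^2+cf)=0,\qquad \lambda_3(\lambda_2^2+cf)=\lambda_2\big(\lambda_3^2+a(1-f)\big).$$
Since $(a,c)\neq(0,0)$, we get $\lambda_2^2=-cf$ and $\lambda_3^2=-a(1-f)$. In particular $a\ne0$. At $z$, (5) gives $D_2q_1=D_3p_1=0$ and
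$$D_2p_1=\frac{q_3(\lambda_2^2+cf)}{\lambda_2}=0,\qquad D_3q_1=-\frac{p_2(\lambda_3^2+a(1-f))}{\lambda_3}=0 .$$
With (∗), this shows that $D_2$ and $D_3$ vanish at $z$.

The functions $p_1,p_3,q_1,q_2,b_1,b_3$ vanish at $z$. So by (7), up to terms vanishing to second order at $z$,
$$F_2=\frac{2a}{\lambda_3}\,f\big(\lambda_3^2+a(1-f)\big)$$
on $\mathcal P$. Hence $dF_2=\kappa\,df$ at $z$, where $\kappa=-2a^2f(z)/\lambda_3\neq0$. Because $D_i(z)=0$, it follows that $d(D_iF_2)=\kappa\,d(D_if)$ at $z$. Using $D_if=-2\lambda_i(p\times q)_i$, we find at $z$
$$d(D_2F_2)=2\kappa\lambda_2q_3\,dp_1,\qquad d(D_3F_2)=2\kappa\lambda_3p_2\,dq_1 .$$
These covectors are independent on $\mathcal P$. So near $z$ the set $\{D_2F_2=D_3F_2=0\}$ is a submanifold of codimension two. By (∗) it contains $\Sigma_1$, which also has codimension two. The two therefore coincide near $z$. The first contains $Z$, which proves (i).

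(ii) At a point of type II, (20), (19) and (9) give
$$(\lambda_2+\lambda_3)\tau=-2s\sigma(g-h),\qquad g^2-h^2=-\tau\chi,\qquad \lambda_3g+\lambda_2h=s\sigma\chi. \tag{21}$$
Therefore $(\lambda_2+\lambda_3)(g^2-h^2)=2(\lambda_3g+\lambda_2h)(g-h)$, that is, $d_1(g-h)^2=0$. So $g=h$. Adding the two equations (19), and using $S_{22}^2+S_{23}S_{32}=ac\sigma^2$, we get
$$\lambda_2\lambda_3\,t+2ac\,\sigma^2=0,\qquad\text{where } t=af+c(1-f),\quad \sigma^2=f(1-f). \tag{22}$$

If $ac=0$, then (22) has no solution $f\in(0,1)$. If $ac<0$, its left side is a quadratic in $f$ with opposite signs at $0$ and $1$, so it has exactly one root in $(0,1)$.

Let $ac>0$. If $\lambda_2+\lambda_3\ne0$, then (21) gives $\tau=0$, so $f=c/s$. If $\lambda_3=-\lambda_2$, then (21) gives $\chi=0$. In that case $b^2=s^2\sigma^2/4$, and $F_1=0$ reads $s^2\sigma^2=\lambda_2^2(s-t)+2\lambda_2^4$. With (22), this gives
$$(s^2+2ac)\sigma^2=\lambda_2^2(s+2\lambda_2^2),\qquad \lambda_2^2t=2ac\sigma^2 .$$
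These equations determine $\sigma^2$ and $t$, and hence $f$ if $a\ne c$. If $a=c$, they give $\lambda_2^2=2a\sigma^2$ and then $\sigma^2=1/4$, so $f=1/2$. ∎

**Proposition 4.** *The fields $D_1,D_2,D_3$ vanish on $Z$. Hence, if $M$ has three distinct constant principal curvatures, then $p$ and $q$ are nonzero and have constant components in a principal frame.*

*Proof.* Let $O\subset Z$ be an orbit of the group generated by the flows of the $D_i$. Its closure $\overline O$ is compact and invariant.

At a maximum or minimum point of $f|_{\overline O}$ we have $\lambda_i(p\times q)_i=0$ for all $i$. By Lemma 2, $p\times q\ne0$. So exactly one principal curvature vanishes, say $\lambda_1$, and every such extremum point lies in $\Sigma_1$. Recall that $D_1$ vanishes on $Z\cap\Sigma_1$.

Suppose one extremum point is of type I. By Lemma 3(i), the invariance of $Z$, and (∗), all $D_i$ vanish on a neighbourhood of it in $Z$. This neighbourhood meets $O$, so $O$ is a single point.

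Otherwise the maximum and minimum of $f$ agree, by Lemma 3(ii). Then every point of $\overline O$ is an extremum point, so $\overline O\subset\Sigma_1$. By invariance and (∗), all $D_i$ again vanish on $O$. ∎

## 4. At most two distinct principal curvatures

The following computation holds for any number of distinct principal curvatures. Where $0<f<1$, write $p=\cos\varphi\,\hat p$ and $q=\sin\varphi\,\hat q$, with $\hat p,\hat q$ unit vectors and $0<\varphi<\pi/2$. Put $V=\hat p\times\hat q$ and $\sigma=\sin\varphi\cos\varphi$. Then (1) becomes
$$Y\varphi=\langle AY,V\rangle,\qquad \nabla_Y\hat p=\tan\varphi\,\langle AY,\hat p\rangle V,\qquad \nabla_Y\hat q=-\cot\varphi\,\langle AY,\hat q\rangle V. \tag{23}$$

**Lemma 5.** *Suppose $V$ is principal on a connected open set. Then $AV=0$ and $f$ is constant there. The matrix $B$ of $A|_{V^\perp}$ in the basis $(\hat p,\hat q)$ satisfies*
$$V(B)+B\Delta B=\sigma\operatorname{diag}(c,-a),\qquad\text{where }\Delta=\operatorname{diag}(-\tan\varphi,\cot\varphi). \tag{24}$$

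*Proof.* Let $AV=\nu V$, with $\nu$ constant. By (23), $\hat p$ and $\hat q$ are parallel along $V$, and $\nabla_YV=\Delta BY$ for $Y\perp V$. The Codazzi equation (2) for $(V,Y)$ gives
$$V(B)+B\Delta B-\nu\Delta B=\sigma\operatorname{diag}(c,-a).$$
Suppose $\nu\ne0$. Then $\Delta B$ is symmetric, so $B$ is diagonal, and hence constant. The equation then reads
$$B_{11}(\nu-B_{11})=c\cos^2\varphi,\qquad B_{22}(\nu-B_{22})=a\sin^2\varphi.$$
So $\varphi$ is constant, contradicting $V\varphi=\nu$. Thus $\nu=0$, and $\varphi$ is constant by (23). ∎

**Proposition 6.** *On any hypersurface with constant principal curvatures, $f$ is locally constant. If $0<f<1$, then $AV=0$ and $B$ is locally constant.*

*Proof.* For three distinct principal curvatures this follows from Proposition 4 and (23). If all three are equal, (4) gives $S=0$. Then $a|p|^2q=c|q|^2p=0$, so $f\in\{0,1\}$.

Let $\lambda_1\ne\lambda_2=\lambda_3$, and suppose $df\neq0$ somewhere. By (1) and Lemma 5, there is an open set on which $0<f<1$ and $V$ is nowhere principal. There $\langle V,X_1\rangle\ne0$ and $(p_1,q_1)\ne(0,0)$.

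Since $d_1=0$, (4) gives $S_{12}=S_{13}=0$. So the vector $ap_1q+cq_1p$ is parallel to $X_1$. It is also orthogonal to $V$, so it vanishes. Hence $ap_1=cq_1=0$. After shrinking the open set and applying the exchange if necessary, we have
$$p_1\ne0,\qquad a=0,\qquad c\ne0,\qquad q_1\equiv0 .$$

Choose the principal frame with $X_3=\hat q$. Then $q=(0,0,q_3)$ and $p=(p_1,p_2,0)$, and $p_2\neq0$ because $\langle V,X_1\rangle\neq0$. The only nonzero entries of $S$ are $S_{31}=cq_3p_1$ and $S_{32}=cq_3p_2$. As $b_1=d_1w_1=0$, (4) gives $w_2=w_3=W_{32}=0$.

By (5), $0=X_3q_1=-\lambda_3p_2$, so $\lambda_2=\lambda_3=0$. The equation $F_3=0$ now reads
$$\lambda_1^2p_2^2=2(1-f)(cf+\lambda_1^2).$$
By (1), $X_2f=0$, so $X_2p_2=0$. But (5) gives $X_2p_2=-W_{23}p_1=cq_3p_1p_2/\lambda_1\ne0$. This contradiction shows that $f$ is locally constant.

If $0<f<1$, then $AV=0$ by (23). The eigenvalues of $B$ are therefore $(\lambda,\lambda)$ or $(\lambda,0)$, with $\lambda\ne0$. In the first case $B=\lambda I$. In the second case $B^2=\lambda B$, and the trace of (24) gives $\lambda\operatorname{tr}(\Delta B)=\sigma(c-a)$. Together with $\operatorname{tr}B=\lambda$, this determines $B_{11}$ and $B_{22}$. Then $\det B=0$ determines $B_{12}^2$. So $B$ is locally constant. ∎

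## 5. Proof of the Theorem

By Proposition 6, $f$ is constant. If $f\in\{0,1\}$, then $TM$ contains the tangent planes of one factor. So $M$ is locally the product of that factor with a curve, whose geodesic curvature must be constant. This is case (1).

Let $0<f<1$. We first show that *the constants $(f,B)$ determine $M$ locally up to congruence.* Consider the frame $(\hat p,\hat q,V,N)$. By (23) and the Gauss and Weingarten formulas, its ambient covariant derivatives along $\hat p,\hat q,V$ are linear combinations of the frame, with constant coefficients depending only on $(f,B)$. So an integral curve of a constant combination of $\hat p,\hat q,V$, together with the frame along it, solves an ordinary differential equation depending only on $(f,B)$. The curves of this kind through a point fill a neighbourhood of it.

The frame at that point is determined by $f$ and the unit vectors $\hat q\in TQ_a$ and $\hat p\in TQ_c$. The orientation-preserving isometries of the factors act transitively on such pairs of vectors. This proves the claim.

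It remains to solve (24) for constant $B$ and to realize each solution. The equations are
$$\begin{gathered}
B_{12}(\cot\varphi\,B_{22}-\tan\varphi\,B_{11})=0,\\
\cot\varphi\,B_{12}^2-\tan\varphi\,B_{11}^2=c\sigma,\qquad \tan\varphi\,B_{12}^2-\cot\varphi\,B_{22}^2=a\sigma .
\end{gathered}$$

*Case $B_{12}=0$.* Then $B_{11}^2=-cf$ and $B_{22}^2=-a(1-f)$, so $a,c\le0$. The Hessian of a Busemann function on $Q_a$ has eigenvalue $0$ along the gradient and $\sqrt{-a}$ orthogonally to it. So the hypersurface in case (2) of the Theorem, with normal $k_1\nabla u_1+k_2\nabla u_2$, has
$$f=k_2^2,\qquad B=\operatorname{diag}\big(-k_2\sqrt{-c},\,-k_1\sqrt{-a}\big).$$
These realize all solutions with $B_{12}=0$.

*Case $B_{12}\ne0$.* With $H=\operatorname{tr}B$, the equations give
$$B_{11}=Hf,\qquad B_{22}=H(1-f),\qquad B_{12}^2=H^2\sigma^2+c(1-f)=H^2\sigma^2+af .$$
Hence $ac>0$, $f=c/s$ and $B_{12}^2=ac(H^2+s)/s^2$. The solutions are thus parametrized by the sign of $B_{12}$ and by a number $H$ with $H^2+s>0$.

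The hypersurfaces in case (3) of the Theorem are homogeneous, so the analysis above applies to them. They have $B_{12}\ne0$, because the mixed second derivative of $\operatorname{dist}$ in the directions normal to the connecting geodesic is a nonzero multiple of $1/\sin\ell$ or $1/\sinh\ell$.

In the metric of $Q_a\times Q_c$, the function $\operatorname{dist}$ has gradient of constant length $\sqrt{|s|}$ and Laplacian $|s|\cot\ell$ or $|s|\coth\ell$. So, according to the choice of normal,
$$H=\pm\sqrt{s}\,\cot\ell\quad(s>0),\qquad H=\pm\sqrt{-s}\,\coth\ell\quad(s<0).$$
These are all the numbers with $H^2+s>0$. A reflection of one factor changes the sign of $B_{12}$ and preserves $H$. So every solution with $B_{12}\ne0$ is realized.

Thus each point of $M$ has a neighbourhood contained in a congruent copy of one of the listed hypersurfaces. These hypersurfaces are connected, closed, embedded and real analytic, so two copies sharing an open subset coincide. Since $M$ is connected, it lies in a single copy. ∎
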